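\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{result}{Theorem}
\newtheorem*{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\bbc{{\mathbb C}}
\def\bbp{{\mathbb P}}
\def\bbq{{\mathbb Q}}
\def\bbr{{\mathbb R}}
\def\bbz{{\mathbb Z}}
\def\calb{{\mathcal B}}
\def\cald{{\mathcal D}}
\def\cale{{\mathcal E}}
\def\calf{{\mathcal F}}
\def\calh{{\mathcal H}}
\def\calk{{\mathcal K}}
\def\calo{{\mathcal O}}
\def\calp{{\mathcal P}}
\def\eps{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Div}{div}

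\begin{document}

\title[The extremal K\"ahler cone of projective bundles]{The extremal K\"ahler cone of projective bundles and generalized Bott manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on the projectivization of a direct sum of stable bundles of any rank over a rational or elliptic curve, every K\"ahler class contains an extremal metric. The same holds in higher genus under an explicit inequality on the slopes, and for all fiber powers of a Hirzebruch surface. In particular, Calabi's theorem on Hirzebruch surfaces extends to all projective bundles over $\bbc\bbp^1$.

We also prove that it does not extend to split projective bundles over $\bbc\bbp^d$. There are toric Fano manifolds of Picard number two whose extremal K\"ahler cone has arbitrarily many connected components.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

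The first extremal K\"ahler metrics of nonconstant scalar curvature were found by Calabi~\cite{Cal82}, who showed that every K\"ahler class on a Hirzebruch surface $\calh_p$ contains one. This paper is about the extent to which his theorem survives in higher dimensions.

Write $\calk(M)$ for the K\"ahler cone of a compact K\"ahler manifold $M$, and $\cale(M)$ for the set of classes represented by an extremal metric. In their study of Bott manifolds, Boyer, Calderbank and T{\o}nnesen-Friedman~\cite{BCT19} posed the following problem.

\begin{problem}
Determine $\cale(M)$, and decide in particular whether it is all of $\calk(M)$.
\end{problem}

Bott manifolds are towers of split $\bbc\bbp^1$ bundles. If the fibers are allowed to be projective spaces of any dimension, one obtains the \emph{generalized Bott manifolds} of~\cite{CMS10}. Those of stage $2$ are
\[
M(d;p)=\bbp\bigl(\calo(-p_0)\oplus\cdots\oplus\calo(-p_r)\bigr)\to\bbc\bbp^d,
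\qquad p\in\bbz^{r+1},
\]
where $\bbp(E)$ is the bundle of lines in $E$. By~\cite{Kle88} they are exactly the projective toric manifolds of Picard number two. The other classical generalization of a Hirzebruch surface is a projective bundle $\bbp(E)$ over a compact curve. In both cases the K\"ahler cone is two dimensional.

Even for these manifolds the Problem has been solved only in special cases. When the bundle has just two distinct slopes, the extremal equation is an ODE, and $\cale=\calk$ over $\bbc\bbp^d$ or an elliptic curve~\cite{Hwa94,Gua95,ACGT08}. With more slopes it is a fourth order PDE. For a sum of three line bundles over a curve of genus $\leq1$, the equality $\cale=\calk$ follows from the almost K\"ahler metrics of~\cite{ACGT11} and the results of Legendre~\cite{Leg19} and Jubert~\cite{Jub23}. Jubert~\cite{Jub26} has recently reached rank four by a computer assisted argument. Our first result covers every rank.

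\begin{result}\label{lowgenus}
Let $E$ be a direct sum of stable vector bundles over a compact curve of genus $0$ or $1$. Then $\cale(\bbp(E))=\calk(\bbp(E))$. In particular, every K\"ahler class on every projective bundle over $\bbc\bbp^1$ contains an extremal metric.
\end{result}

By a theorem of Apostolov and Keller~\cite{AK19}, $\cale(\bbp(E))$ is empty unless $E$ is a direct sum of stable bundles. So Theorem~\ref{lowgenus} completes the solution of the Problem for projective bundles over curves of genus $\leq1$.

One might now expect $\cale=\calk$ for every $M(d;p)$. Toric manifolds with $\cale\neq\calk$ do exist, but the surfaces of Donaldson~\cite{Don02} and Wang--Zhou~\cite{WZ11} and the Fano manifolds of Hwang--Sato--Yotsutani~\cite{HSY24} have much larger Picard number. Our second result shows that this expectation is wrong.

\begin{result}\label{components}
For every $N\geq1$ there are $r\geq1$ and $p\in\bbz^{r+1}$ such that, for all sufficiently large $d$, the toric manifold $M(d;p)$ is Fano and $\cale(M(d;p))$ has more than $N$ connected components.
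\end{result}

Thus extremal metrics may disappear and reappear any number of times as the fibers grow relative to the base. The Picard number is the least possible, since a projective toric manifold of Picard number one is a projective space. Disconnected extremal cones have been found before in Sasaki geometry~\cite{BHLT23}. Our proof is by a sequence of limits and does not identify the least dimension in which an example occurs.

In Section~\ref{polytopes} we describe the relevant polytopes and state the known correspondence between extremal metrics, stability and almost K\"ahler metrics. It reduces the existence problem to finding a positive solution of a linear equation.

In Section~\ref{curves} we solve this equation in closed form for all projective bundles over curves which are sums of stable bundles. Polynomial solutions in low rank were used in \cite[Section~6.3]{ACGT11}, \cite[Section~5.5]{BCT19} and~\cite{Jub26}, and we take that idea from these papers. The new point is that in any rank, a single symmetric product of two vector fields suffices to correct the Fubini--Study tensor. Positivity then becomes an inequality between a variance and a mean. This gives the following result, of which Theorem~\ref{lowgenus} is a special case.

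\begin{result}\label{anygenus}
Let $E$ be a direct sum of stable bundles over a compact curve of genus $g$, and let $\mu_+$ and $\mu_-$ be the largest and smallest slopes of the summands. Put $\delta=\mu_+-\mu_-$ and $D=\mu_+\operatorname{rk}E-\deg E$, so that $D\geq\delta$. If
\[
2(g-1)\,\delta\leq D(D-\delta),
\]
then $\cale(\bbp(E))=\calk(\bbp(E))$.
\end{result}

In Section~\ref{bott} we return to Bott manifolds. The equality $\cale=\calk$ is obtained in~\cite{BCT19} for those of twist $\leq1$, the twist being the number of nontrivial bundles in the tower. We prove it for infinitely many Bott manifolds of maximal twist in each dimension.

\begin{result}\label{powers}
For all $n,p\geq1$, the $n$-fold fiber product $M=\calh_p\times_{\bbc\bbp^1}\cdots\times_{\bbc\bbp^1}\calh_p$ satisfies $\cale(M)=\calk(M)$.
\end{result}

Section~\ref{projective} contains the proof of Theorem~\ref{components}.

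\section{Toric bundles and their polytopes}\label{polytopes}

\subsection{Three families of examples}

All our manifolds arise from the generalized Calabi construction~\cite{ACGT04,ACGT11}. It encodes a K\"ahler class by a Delzant polytope $\Delta$, a positive affine function $\ell$ on $\Delta$ which measures the size of the base, and two functions $v$ and $S$ on the interior of $\Delta$. We let
\[
\Delta^r=\bigl\{x\in\bbr^{r+1}_{\geq0}:x_0+\cdots+x_r=1\bigr\},
\qquad \av a=\sum_{j=0}^r a_jx_j\quad\text{for } a\in\bbr^{r+1}.
\]
Every affine function on $\Delta^r$ has the form $\av a$.

\begin{example}\label{ex:stage2}
Up to scale, the K\"ahler classes of $M(d;p)$ correspond to the polytopes $\{(x,y)\in\Delta^r\times\bbr^d_{\geq0}:\sum y_i\leq\ell(x)\}$, where $\ell=t+\av p$ and $t>-\min p_j$. Here
\[
\Delta=\Delta^r,\qquad v=\ell^d,\qquad S=d(d+1)/\ell .
\]
Adding a constant to all $p_j$ does not change the manifold. If $\min p_j=0$, then $M(d;p)$ is Fano exactly when $\sum p_j\leq d$.
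\end{example}

\begin{example}\label{ex:curve}
Let $E=E_0\oplus\cdots\oplus E_r$ be a bundle of rank $m$ over a curve of genus $g$, with $E_j$ stable of rank $m_j$ and slope $\mu_j$. Up to scale, the K\"ahler classes of $\bbp(E)$ are parametrized by $t>\mu_+$; see~\cite{AK19,Jub26}. With $c_j=t-\mu_j>0$ we have
\begin{gather*}
\Delta=\Delta^r,\qquad \ell=\av c,\qquad v=\varpi\ell,\qquad \varpi=\prod_j x_j^{m_j-1},\\
S=\frac{2-2g}{\ell}+\sum_j\frac{m_j(m_j-1)}{x_j}.
\end{gather*}
\end{example}

\begin{example}\label{ex:power}
The manifold of Theorem~\ref{powers} is a stage $n+1$ Bott manifold of twist $n$. Up to scale, its K\"ahler classes correspond to the polytopes $\{(x,y)\in\Delta\times\bbr:0\leq y\leq\ell(x)\}$, with
\[
\Delta=\prod_{i=1}^n[-h_i,h_i],\qquad \ell=1+p\sum_ix_i,\qquad v=\ell,\qquad S=2/\ell ,
\]
where $h_i>0$ and $p\sum h_i<1$.
\end{example}

\subsection{Stability and almost K\"ahler metrics}

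Let $dx$ and $d\sigma$ be the Lebesgue measures on $\Delta$ and on its facets, normalized by the lattice. For continuous $\varphi$ put
\begin{equation}\label{DF}
\calf(\varphi)=\int_{\partial\Delta}\varphi v\,d\sigma+\int_\Delta\varphi\,(S-A)\,v\,dx ,
\end{equation}
where $A$ is the unique affine function for which $\calf$ vanishes on all affine functions. Adding an affine function to $S$ does not change $\calf$.

For a symmetric contravariant tensor $T$, write $\Div^2T=\sum\partial_i\partial_jT^{ij}$ in affine coordinates. We write $X\odot Y=\frac12(X\otimes Y+Y\otimes X)$. Fix an interior point $x_*$ of $\Delta$, and call a convex function $\varphi$ \emph{normalized} if $\varphi\geq\varphi(x_*)=0$.

\begin{theorem}[\cite{Jub23,JY26,Jub26}]\label{ytd}
In each of Examples~\ref{ex:stage2}--\ref{ex:power}, the following are equivalent.
\begin{enumerate}
\item The K\"ahler class contains an extremal metric.
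\item There is $\lambda>0$ such that $\calf(\varphi)\geq\lambda\int_\Delta\varphi v\,dx$ for all normalized continuous convex $\varphi$ which are smooth in the interior of $\Delta$.
\item There is a smooth symmetric tensor $H$ on $\Delta$ such that
\begin{equation}\label{abreu}
\Div^2(vH)=(S-A)v,
\end{equation}
$H(u,\cdot)=0$ and $dH(u,u)=u$ on each facet with primitive inward normal $u$, and $H$ is positive definite on the cotangent spaces of the relative interior of every face.
\end{enumerate}
\end{theorem}

Examples~\ref{ex:stage2} and~\ref{ex:power}, and Example~\ref{ex:curve} with all $m_j=1$, are semisimple principal toric fibrations, for which this is proved in~\cite{Jub23}. Summands of higher rank are covered by \cite[Corollary~A]{Jub26}, which rests on~\cite{JY26}. These results build on \cite{Don02,CLS14,CC21,He19,Leg19}. Our $\calf$, $S$, $A$ and $H$ are half of the corresponding quantities in these references. Geometrically, the tensor in (3) defines an extremal almost K\"ahler metric.

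Let $H_0$ be the tensor of the Fubini--Study metric when $\Delta$ is a simplex, and of the product of round metrics when $\Delta$ is a box. It satisfies the boundary and positivity conditions in (3). If $X$ and $Y$ are smooth vector fields tangent to all facets, then $(X\odot Y)(u,\cdot)$ vanishes on the facet with normal $u$, and $(X\odot Y)(u,u)$ vanishes there to second order. Hence we have the following.

\begin{corollary}\label{criterion}
Suppose that $H-H_0$ is a sum of such products, that $H\geq\eps H_0$ for some $\eps>0$, and that $\Div^2(vH)-Sv$ is the product of $v$ with an affine function. Then the K\"ahler class contains an extremal metric.
\end{corollary}

The affine function is necessarily $-A$, as one sees by integrating by parts against affine functions.

\section{Projective bundles over a curve}\label{curves}

We work in the setting of Example~\ref{ex:curve}.

\subsection{Calculus on the simplex}

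Multiply elements of $\bbr^{r+1}$ componentwise, and regard $x\in\Delta$ as a probability distribution on $\{0,\ldots,r\}$. Set
\begin{gather*}
\tr a=\sum_jm_ja_j,\qquad \Cov(a,b)=\av{ab}-\av a\av b,\qquad \Var a=\Cov(a,a).
\end{gather*}
The Fubini--Study tensor is given by $H_0(d\av a,d\av b)=\Cov(a,b)$. The vector fields
\[
Y_a=H_0(d\av a,\cdot)=\sum_jx_j(a_j-\av a)\,\partial_j
\]
are tangent to all facets, and $Y_a\av b=\Cov(a,b)$. Put $\cald(T)=\varpi^{-1}\Div^2(\varpi T)$.

\begin{lemma}\label{calculus}
For all $a,b\in\bbr^{r+1}$,
\begin{align}
\label{first}
\cald(\av aH_0)&=2\tr a+\av a\Bigl(\sum_j\frac{m_j(m_j-1)}{x_j}-m(m+1)\Bigr),\\
\label{second}
\cald(Y_a\odot Y_b)&=\tr a\tr b+\tr(ab)+(m+1)(m+2)\av a\av b\\
\notag&\qquad-(m+1)\av{(\tr a)b+(\tr b)a+2ab}.
\end{align}
\end{lemma}

\begin{proof}
Let $\Div_\varpi$ be the divergence for the measure $\varpi\,dx$. We have $\Div Y_a=\sum_j(a_j-\av a)$ and $Y_a\log\varpi=\sum_j(m_j-1)(a_j-\av a)$. Therefore
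\begin{equation}\label{divY}
\Div_\varpi Y_a=\tr a-m\av a.
\end{equation}
Equivalently, $\Div_\varpi H_0$ is the vector field $W=\sum_j(m_j-mx_j)\partial_j$. Its divergence is
\begin{align*}
\Div_\varpi W&=-mr+\sum_j(m_j-mx_j)\frac{m_j-1}{x_j}\\
&=\sum_j\frac{m_j(m_j-1)}{x_j}-m(m-1).
\end{align*}
Since $\cald(\av aH_0)=\av a\Div_\varpi W+2W\av a$, this gives~\eqref{first}.

Let $\nabla$ be the flat connection. Differentiating $Y_b\av\xi=\Cov(b,\xi)$ along $Y_a$, for constant $\xi$, gives $\nabla_{Y_a}Y_b=Y_{ab}-\av aY_b-\av bY_a$. Hence $\cald(Y_a\odot Y_b)$ is obtained by applying $\Div_\varpi$ to
\[
(\Div_\varpi Y_a)Y_b+\nabla_{Y_a}Y_b=Y_{ab}+\bigl(\tr a-(m+1)\av a\bigr)Y_b-\av bY_a .
\]
Now~\eqref{second} follows from~\eqref{divY}.
\end{proof}

\subsection{An explicit solution}

Define
\[
C=\tr c,\qquad \rho_j=\frac1{C+2c_j},\qquad B=\tr(\rho c),\qquad
\Lambda=\frac{2(C+g-1)}{1+B}.
\]

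\begin{proposition}\label{solution}
The tensor $H=H_0+\dfrac{\Lambda}{\ell}\,Y_\rho\odot Y_c$ solves~\eqref{abreu}.
\end{proposition}

\begin{proof}
We compute modulo products of $\ell=\av c$ with affine functions. As $(C+2c_j)\rho_j=1$, we have $\av{C\rho+2\rho c}=1$ and $C\tr\rho+2B=m$. So~\eqref{second} gives
\[
\cald(Y_\rho\odot Y_c)\equiv(m-2B)+B-(m+1)=-(1+B).
\]
By~\eqref{first}, $\cald(\ell H_0)-S\ell\equiv2C-(2-2g)=\Lambda(1+B)$. Thus $\cald(\ell H)\equiv S\ell$.
\end{proof}

\subsection{Positivity}

Let $c_-$ and $c_+$ be the smallest and largest of the $c_j$, and let $w=\sqrt{c_+}-\sqrt{c_-}$. The next lemma is a variant of the inequality $\Var c\leq w^2\av c$ of Shisha and Mond~\cite{SM67}.

\begin{lemma}\label{variance}
For all $x\in\Delta$ and $\xi\in\bbr^{r+1}$,
\[
-\Cov(\rho,\xi)\Cov(c,\xi)\leq\frac{2w^2}{(C+2c_-)(C+2c_+)}\,\ell\,\Var\xi .
\]
\end{lemma}

\begin{proof}
Put
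\[
\gamma=\frac2{(C+2c_-)(C+2c_+)},\qquad e_j=\frac{(c_j-c_-)(c_+-c_j)}{C+2c_j}\geq0 .
\]
Then $(C+2c_-)^{-1}-\rho_j=\gamma(c_j-c_-+2e_j)$, and so
\begin{align*}
-\Cov(\rho,\xi)\Cov(c,\xi)&=\gamma\bigl(\Cov(c+e,\xi)^2-\Cov(e,\xi)^2\bigr)\\
&\leq\gamma\Var(c+e)\Var\xi .
\end{align*}
We claim that
\begin{equation}\label{pointwise}
\bigl|c_j+e_j-\sqrt{c_+c_-}\bigr|\leq w\sqrt{c_j}\qquad\text{for all }j.
\end{equation}
The lower bound holds because $e_j\geq0$ and
\[
c_j-\sqrt{c_+c_-}+w\sqrt{c_j}=(\sqrt{c_j}+\sqrt{c_+})(\sqrt{c_j}-\sqrt{c_-})\geq0 .
\]
The upper bound says that $e_j\leq(\sqrt{c_+}-\sqrt{c_j})(\sqrt{c_j}+\sqrt{c_-})$. By the definition of $e_j$, this follows from
\[
(\sqrt{c_j}+\sqrt{c_+})(\sqrt{c_j}-\sqrt{c_-})\leq c_j+c_+\leq C+2c_j.
\]
Finally, \eqref{pointwise} gives $\Var(c+e)\leq\av{(c+e-\sqrt{c_+c_-})^2}\leq w^2\ell$.
\end{proof}

\begin{theorem}\label{explicit}
The K\"ahler class with parameter $t$ contains an extremal metric if
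\begin{equation}\label{ineq}
4(C+g-1)\,w^2<(1+B)(C+2c_-)(C+2c_+).
\end{equation}
\end{theorem}

\begin{proof}
If all slopes are equal, then $Y_c=0$ and $H=H_0$. Otherwise $\Lambda>0$. This is clear for $g\geq1$, while for $g=0$ the slopes are integers, so that $C\geq c_+>1$. Lemma~\ref{variance} then gives $H\geq(1-\Lambda\gamma w^2)H_0$, and~\eqref{ineq} says that $\Lambda\gamma w^2<1$. In both cases Proposition~\ref{solution} and Corollary~\ref{criterion} apply.
\end{proof}

\begin{proof}[Proof of Theorems~\textup{\ref{lowgenus}} and~\textup{\ref{anygenus}}]
We have $c_+-c_-=\delta$, so $w^2\leq\delta$, and $C=D+mc_->D\geq\delta$. The hypothesis of Theorem~\ref{anygenus} thus implies $2(g-1)\delta\leq C(C-\delta)$. As just noted, $C+g-1>0$ if $\delta>0$. Hence
\[
4(C+g-1)w^2\leq4(C+g-1)\delta\leq2C(C+\delta).
\]
On the other hand $B\geq C/(C+2c_+)$, so the right hand side of~\eqref{ineq} is at least $2(C+c_+)(C+2c_-)>2C(C+\delta)$. Therefore~\eqref{ineq} holds for every $t>\mu_+$. This proves Theorem~\ref{anygenus}, whose hypothesis is automatic when $g\leq1$.
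\end{proof}

\begin{remark}
With two distinct slopes, equality holds in Lemma~\ref{variance} for $\xi=c$ along the whole hyperplane $\ell=\sqrt{c_+c_-}$. If~\eqref{ineq} fails, then $\calf\bigl((\ell-\sqrt{c_+c_-})_+\bigr)\leq0$ and there is no extremal metric. So in this case \eqref{ineq} is the exact criterion, known from~\cite{TF98,ACGT08}. We do not claim that it is necessary when $g\geq2$ and there are more than two slopes.
\end{remark}

\section{Bott manifolds of maximal twist}\label{bott}

In Example~\ref{ex:power} set $z_i=x_i/h_i\in[-1,1]$, $c_i=ph_i$ and $C=\sum c_i<1$. Then
\[
\ell=1+c\cdot z,\qquad H_0=\sum_i\frac{p(1-z_i^2)}{2c_i}\,\partial_{z_i}\otimes\partial_{z_i}.
\]
The role of Lemma~\ref{variance} is played by the following inequality.

\begin{lemma}\label{cube}
Let $-2\leq\gamma\leq1$ and $a_i=2+\gamma c_i$. Then for all $\eta\in\bbr^n$,
\[
Q(\eta):=\sum_{i\neq j}a_ic_j\eta_i\eta_j+\frac13\sum_ia_ic_i\eta_i^2\leq\Bigl(\sum_i|\eta_i|\Bigr)^2 .
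\]
\end{lemma}

\begin{proof}
The coefficients of $Q$ are positive, so we may assume that $\eta_i\geq0$ and $\sum\eta_i=1$. Increasing first $\gamma$ and then the $c_i$, we may also assume that $\gamma=1$ and $C=1$. Let $u=\sum c_i\eta_i$. Since $\sum c_i\eta_i^2\geq u^2$,
\begin{align*}
Q(\eta)&=2u+u^2-\tfrac43\sum_i c_i\eta_i^2-\tfrac23\sum_i c_i^2\eta_i^2\\
&\leq 1-(1-u)^2+\tfrac43\sum_{i<j}c_i\eta_ic_j\eta_j .
\end{align*}
But $1-u=\sum_{i<j}(c_i\eta_j+c_j\eta_i)$, whence $(1-u)^2\geq4\sum_{i<j}c_i\eta_ic_j\eta_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{powers}}]
Take
\[
\gamma=\frac{2C-6/p}{3-\sum c_i^2}.
\]
As $\sum c_i^2\leq C<1$ and $p\geq1$, we have $-2\leq\gamma\leq1$. With $a_i=2+\gamma c_i$ and $Y_i=(1-z_i^2)\partial_{z_i}$, define $H$ by
\[
\ell H=\ell H_0-\frac p4\Bigl(\sum_{i\neq j}a_ic_j\,Y_i\odot Y_j+\frac13\sum_ia_ic_i\,Y_i\odot Y_i\Bigr).
\]
We have $\Div^2(Y_i\odot Y_j)=4z_iz_j$ for $i\neq j$, and $\Div^2(Y_i\odot Y_i)=12z_i^2-4$. Modulo products of $\ell$ with affine functions, $c\cdot z\equiv-1$ and
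\begin{align*}
p^{-1}\Div^2(\ell H)&\equiv-2\sum_iz_i-(a\cdot z)(c\cdot z)+\tfrac13a\cdot c\\
&\equiv\gamma\,c\cdot z+\tfrac13a\cdot c\equiv-\gamma+\tfrac13\Bigl(2C+\gamma\sum_ic_i^2\Bigr)=2/p .
\end{align*}
Thus $H$ solves~\eqref{abreu}.

For a covector $\xi=\sum\xi_i\,dz_i$, put $\eta_i=(1-z_i^2)\xi_i$. By Lemma~\ref{cube} and the Cauchy--Schwarz inequality,
\[
\frac p4Q(\eta)\leq\Bigl(\sum_i\frac{c_i(1-z_i^2)}2\Bigr)H_0(\xi,\xi).
\]
The first factor on the right is at most $\sum c_i(1+z_i)=\ell-(1-C)$. So $\ell H\geq(1-C)H_0$, and Corollary~\ref{criterion} applies.
\end{proof}

Choi and Masuda~\cite{CM12} show that a Bott manifold with the rational cohomology ring of $(\bbc\bbp^1)^n$ is diffeomorphic to a product of copies of $\bbc\bbp^1$ and fiber powers of $\calh_1$. Taking products of extremal metrics, we obtain the following.

\begin{corollary}
Every $\bbq$-trivial Bott manifold is diffeomorphic to a Bott manifold $M$ with $\cale(M)=\calk(M)$.
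\end{corollary}

\section{Projective bundles over projective space}\label{projective}

The proof of Theorem~\ref{components} has three ingredients. For large $d$, the weight $\ell^d$ may be replaced by an exponential. Some exponential weights on a simplex are unstable. Finally, adjoining vertices of very small weight affects neither stability nor instability, which allows us to place unstable weights at many different scales on a single ray.

\subsection{Exponential weights}

Consider~\eqref{DF} on $\Delta=\Delta^r$, $r\geq1$, for arbitrary continuous functions $v>0$ and $S$ on $\Delta$, as in weighted K-stability~\cite{Lah19}. For continuous convex $\varphi$, let $\|\varphi\|$ be the infimum of $\int_{\partial\Delta}(\varphi-l)\,d\sigma$ over all affine $l\leq\varphi$.

\begin{definition}
The pair $(v,S)$ is \emph{stable} if there is $\lambda>0$ with $\calf(\varphi)\geq\lambda\|\varphi\|$ for all continuous convex $\varphi$. It is \emph{unstable} if $\calf(\varphi)<0$ for some such $\varphi$. A vector $a\in\bbr^{r+1}$ is stable or unstable if the pair $(e^{\av a},0)$ is, and we write $\calf_a$ for the corresponding functional.
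\end{definition}

By uniform approximation it is enough to consider smooth $\varphi$. A convex function $\psi\geq0$ satisfies $\int_\Delta\psi\,dx\leq K\int_{\partial\Delta}\psi\,d\sigma$, and its supporting affine functions at $x_*$ are bounded by $K\int_\Delta\psi\,dx$, where $K$ depends only on $\Delta$ and $x_*$. This has two consequences.
\begin{itemize}
\item Stability and instability are open conditions on $(v,S)$ in the uniform topology.
\item For normalized $\varphi$, the integral $\int_\Delta\varphi\,dx$ is bounded by a constant multiple of $\|\varphi\|$. So stability implies condition (2) of Theorem~\ref{ytd}, while instability excludes it.
\end{itemize}

The vector $a=0$ is stable. Indeed $A=r(r+1)$, and if $\varphi$ is normalized at the barycenter, convexity along rays gives $\int_\Delta\varphi\,dx\leq(r+1)^{-2}\int_{\partial\Delta}\varphi\,d\sigma$. Hence $\calf_0(\varphi)\geq\|\varphi\|/(r+1)$.

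\begin{lemma}\label{largebase}
Let $p\in\bbz^{r+1}$ and $\theta>0$. For large $d$, the K\"ahler class on $M(d;p)$ with $t=d/\theta$ contains an extremal metric if $\theta p$ is stable, and contains none if $\theta p$ is unstable.
\end{lemma}

\begin{proof}
As $d\to\infty$, the function $t^{-d}v=(1+\theta\av p/d)^d$ tends uniformly to $e^{\theta\av p}$. Moreover $S$ differs from an affine function by $d(d+1)\av p^2/(t^2\ell)=O(1/d)$. Now use openness and Theorem~\ref{ytd}.
\end{proof}

\subsection{Unstable weights}

\begin{proposition}\label{unstable}
For every $r\geq1$ there are $k\geq1$ and $b\in\bbq_{>0}^k$ such that $(0,-b)\in\bbr^{r+1}\times\bbr^k$ is unstable.
\end{proposition}

\begin{proof}
We take $k=m+1$ and $b=(\tau,\lambda,\ldots,\lambda)$, where
\[
0<T<\tau,\qquad m\geq2,\qquad\lambda=\frac{m-1}{1-T/\tau},
\]
with $T$ and $\tau$ rational. We will choose $T$ small, then $\tau$ large, and then $m$ large.

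\smallskip
\emph{Step 1: reduction to two variables.}
On $\Delta^{r+k}$ consider the affine functions
\[
y=\tau x_{r+1},\qquad s=\tau(x_0+\cdots+x_{r+1}),\qquad u=1-s/\tau .
\]
Then $v=e^{-y-\lambda u}$, and by symmetry $A$ is an affine function of $(s,y)$. Put $\pi=u^{m-1}e^{-\lambda u}$. The measure $v\,dx$ pushes forward to a multiple of $(s-y)^re^{-y}\pi\,dy\,ds$ on $\{0\leq y\leq s\leq\tau\}$. Relative to it, the first $r+1$ facets contribute the density $\tau r(r+1)/(s-y)$, and the last $m$ facets the density $m(m-1)/u$. For $\varphi=\varphi(s,y)$ define
\begin{align*}
G_\varphi(s)&=\int_0^s\varphi(s,y)\,(s-y)^re^{-y}dy,\\
J_\varphi(s)&=s^r\varphi(s,0)+r(r+1)\int_0^s\varphi(s,y)\,(s-y)^{r-1}e^{-y}dy .
\end{align*}
Up to a positive factor, $\calf_{(0,-b)}(\varphi)$ is then
\[
\int_0^\tau\Bigl(\tau J_\varphi+\frac{m(m-1)}uG_\varphi-G_{A\varphi}\Bigr)\pi\,ds .
\]

Let $\varphi$ be affine, or of the form $(l(s)-y)_+$ with $l$ affine and $0<l(T)<T$. Then $G_\varphi$ is $C^1$ and piecewise smooth, it is smooth near $T$, and $G_\varphi(0)=G_\varphi'(0)=0$. We integrate by parts using
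\[
\frac{d(u\pi)}{du}=(m-\lambda u)\pi,\qquad
\frac{d^2(u\pi)}{du^2}=\Bigl(\frac{m(m-1)}u-2m\lambda+\lambda^2u\Bigr)\pi .
\]
Since $1$, $y$ and $m-\lambda u$ span the affine functions of $(s,y)$, we find that $\calf_{(0,-b)}(\varphi)$ is a positive multiple of
\begin{equation}\label{averaged}
\int_0^\tau\bigl(uG_\varphi''+\tau^{-1}J_\varphi-\alpha_1G_\varphi-\alpha_2G_{y\varphi}-\alpha_3uG_\varphi'\bigr)\,d\hat\pi .
\end{equation}
Here $\hat\pi$ is the probability measure proportional to $\pi\,ds$, and the constants $\alpha_i$ are such that~\eqref{averaged} vanishes for $\varphi=1,\,y,\,s-T$.

\smallskip
\emph{Step 2: the limit.}
As $m\to\infty$, the measure $\hat\pi$ concentrates at the maximum point $s=T$ of $\pi$. We then let $\tau\to\infty$. The matrix of the linear system for the $\alpha_i$ tends to the matrix of the functionals $G_\varphi(T)$, $G_{y\varphi}(T)$, $G'_\varphi(T)$ on $1,\,y,\,s-T$. This matrix is block triangular, its diagonal blocks being a Gram matrix of $1,y$ and the number $G_1(T)>0$. So it is invertible, and the $\alpha_i$ converge.

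Write $\bar\varphi=G_\varphi/G_1$. The limit of~\eqref{averaged} is $G_1(T)\calf_*(\varphi)$, where $\calf_*(\varphi)$ differs from $\bar\varphi''(T)$ by a fixed linear combination of $\bar\varphi(T)$, $\overline{y\varphi}(T)$ and $\bar\varphi'(T)$, and vanishes for affine $\varphi$. This determines it:
\[
\calf_*(\varphi)=\bar\varphi''-\beta\,\bigl(\overline{y\varphi}-\bar y\,\bar\varphi\bigr),\qquad
\beta=\frac{\bar y''}{\overline{y^2}-\bar y^2},
\]
with everything evaluated at $s=T$. It remains to make $\calf_*(\varphi)$ negative.

\smallskip
\emph{Step 3: a destabilizing function.}
Let $q(s)=s^{-r}G_1(s)$, let $l$ be the tangent line to $q$ at $T$, and let $\varphi_\eps=(\eps l(s)-y)_+$. As $\eps\to0$,
\[
\overline{\varphi_\eps}=\eps^2\frac{l^2}{2q}+O(\eps^3),\qquad \overline{y\varphi_\eps}=O(\eps^3)
\]
in $C^2$ near $T$. The identity $l^2/q=2l-q+(l-q)^2/q$ shows that $l^2/q$ has value $q(T)$ and second derivative $-q''(T)$ at $T$. Hence
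\begin{equation}\label{crease}
\calf_*(\varphi_\eps)=\tfrac12\eps^2q\,\bigl(\beta\bar y-q''/q\bigr)+O(\eps^3).
\end{equation}

Let $\kappa_1,\kappa_2,\kappa_3$ be the first three cumulants of the probability measure on $[0,1]$ proportional to $(1-z)^re^{-sz}dz$. They are functions of $s$ with $\kappa_1'=-\kappa_2$ and $\kappa_2'=-\kappa_3$. Substituting $y=sz$ gives
\[
q=s\int_0^1(1-z)^re^{-sz}dz,\qquad \bar y=s\kappa_1,\qquad \overline{y^2}-\bar y^2=s^2\kappa_2,
\]
and therefore
\[
\frac{q''}q=-\frac{2\kappa_1}s+\kappa_1^2+\kappa_2,\qquad
\beta\bar y=-\frac{2\kappa_1}s+\frac{\kappa_1\kappa_3}{\kappa_2}.
\]
At $s=0$ the measure is a beta distribution. With $n=r+2$, it has
\[
\kappa_1=\frac1n,\qquad \kappa_1^2+\kappa_2=\frac2{n(n+1)},\qquad
\frac{\kappa_3}{\kappa_2}=\frac{2(n-2)}{n(n+2)} .
\]
So as $T\to0$,
\[
\beta\bar y-\frac{q''}q\longrightarrow\frac{2(n-2)}{n^2(n+2)}-\frac2{n(n+1)}
=-\frac{2(3n+2)}{n^2(n+1)(n+2)}<0 .
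\]
By~\eqref{crease} we can fix $T$, and then $\eps$, such that $0<\eps l(T)<T$ and $\calf_*(\varphi_\eps)<0$. By Step 2, $\calf_{(0,-b)}(\varphi_\eps)<0$ once $\tau$, and then $m$, are large enough.
\end{proof}

\subsection{Adjoining vertices of small weight}

The proof of the next result uses compactness of normalized convex functions, in the manner of~\cite[Section~5.2]{Don02}.

\begin{proposition}\label{adjoin}
Let $a\in\bbr^{r+1}$ and $b\in\bbr_{>0}^k$. If $a$ is stable, then $(a,-Rb)$ is stable for all large $R$. If $a$ is unstable, then $(a,-Rb)$ is unstable for all large $R$.
\end{proposition}

\begin{proof}
\emph{Step 1: rescaling.}
Write $\Delta=\Delta^r$, and write the points of $\Delta^{r+k}$ as $(u\xi,y/R)$, where
\[
\xi\in\Delta,\qquad y\in\bbr^k_{\geq0},\qquad |y|:=\sum_iy_i\leq R,\qquad u=1-|y|/R .
\]
We also use the affine coordinates $(x,y)$, where $x=(u\xi_1,\ldots,u\xi_r)$. Identifying $\Delta$ with a subset of $\bbr^r$ by omitting $\xi_0$, we have $x\in\Delta$. In either coordinate system, $\Delta^{r+k}$ exhausts the interior of $\Delta\times\bbr^k_{\geq0}$ as $R\to\infty$. A convex function on $\Delta^{r+k}$ is convex in $\xi$ for fixed $y$, and in $y$ for fixed $\xi$. We let $\partial_i$ be the derivative in $y_i$ at fixed $\xi$, and put
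\[
\nu_R=u^re^{u\,a\cdot\xi-b\cdot y},\qquad \nu=e^{a\cdot\xi-b\cdot y}.
\]
Unmarked integrals are with respect to $d\xi\,dy$, and $K$ denotes constants independent of $R$. Note that $\nu_R\leq K\nu$. The functional $\calf_R:=R^k\calf_{(a,-Rb)}$ is
\[
\calf_R(\varphi)=R\,\calb_R'(\varphi)+\calb_R(\varphi)-\int\varphi A\,\nu_R ,
\]
where
\[
\calb'_R(\varphi)=\sum_i\int_{\{y_i=0\}}\varphi\,\nu_R,\qquad
\calb_R(\varphi)=\int_{\{\xi\in\partial\Delta\}}\varphi\,u^{-1}\nu_R\,d\sigma\,dy .
\]

\emph{Step 2: separating the large term.}
Let $V=\sum_ib_i(b_iy_i-2)$. Let $\chi=\chi(u)$ be a fixed smooth cutoff with values in $[0,1]$, equal to $1$ for $u\geq1/2$ and to $0$ for $u\leq1/4$. Define
\begin{gather*}
V_R=\nu_R^{-1}\sum_i\partial_i^2(\chi y_i\nu_R)+(1-\chi)V,\\
\calp_R(\varphi)=\calb'_R(\varphi)+\int\varphi V_R\,\nu_R .
\end{gather*}
For smooth $\varphi$, integration by parts gives
\begin{equation}\label{P}
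\calp_R(\varphi)=\int\chi\sum_iy_i(\partial_i^2\varphi)\,\nu_R+\calb_R'\bigl((1-\chi)\varphi\bigr)+\int(1-\chi)V\varphi\,\nu_R .
\end{equation}
If $R$ is large and $\varphi\geq0$ is convex, then all three terms are nonnegative.

Since $\partial_i\log\nu_R=-b_i-(r/u+a\cdot\xi)/R$, we have $R\,|V_R-V|\leq K(1+|y|)$, and
\[
R(V_R-V)\to2(r+a\cdot\xi)\sum_i(b_iy_i-1)
\]
uniformly for bounded $y$. Put $\tilde A_R=A+RV$ and $E_R=R(V-V_R)-\tilde A_R$. Then $\tilde A_R$ is affine in $(x,y)$, and
\begin{equation}\label{split}
\calf_R(\varphi)=R\,\calp_R(\varphi)+\calb_R(\varphi)+\int\varphi E_R\,\nu_R .
\end{equation}

Suppose that $\varphi=y_i$, or that $\varphi=f(x)$ with $f$ smooth on $\Delta$. Then $\partial_i^2\varphi=O(R^{-2})$ and the last two terms of~\eqref{P} are exponentially small, so $R\,\calp_R(\varphi)\to0$. Now $\calf_R$ vanishes on $1,x_j,y_i$, and the Gram matrix of these functions for $\nu_R$ has a positive definite limit. It follows that the coefficients of $\tilde A_R$ converge. Thus
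\[
|E_R|\leq K(1+|y|),\qquad E_R\to E\quad\text{uniformly for bounded }y,
\]
where $E$ is affine in $\xi$ for fixed $y$.

Let $Z=\prod_ib_i^{-1}$, and define an affine function $A_*$ on $\Delta$ by the equation $\int Ee^{-b\cdot y}dy=-ZA_*$. By~\eqref{split},
\[
\calf_R(f(x))\to Z\Bigl(\int_{\partial\Delta}fe^{a\cdot\xi}d\sigma-\int_\Delta fA_*e^{a\cdot\xi}d\xi\Bigr).
\]
The limit vanishes for affine $f$. So $A_*$ is the affine function in the definition of $\calf_a$, and the limit is $Z\calf_a(f)$. This proves the assertion about instability.

\smallskip
\emph{Step 3: a limiting convex function.}
Suppose that $a$ is stable, but that $(a,-Rb)$ is not stable for a sequence $R\to\infty$. Then there are smooth convex functions $\varphi_R\geq0$, vanishing at the point $x=x_*$, $y=(1,\ldots,1)$, such that $\calf_R(\varphi_R)\leq1/R$ and
\begin{equation}\label{norm}
\calb_R(\varphi_R)+\calb_R'(\varphi_R)+\int(1+|y|)\,\varphi_R\,\nu_R=1 .
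\end{equation}
By~\eqref{split}, $0\leq\calp_R(\varphi_R)\leq K/R$. After passing to a subsequence, $\calb_R(\varphi_R)$ has a limit $\beta$, and $\varphi_R$ converges locally uniformly in the interior of $\Delta\times\bbr^k_{\geq0}$ to a convex function.

By~\eqref{P}, the distributional derivatives $\partial_i^2$ of the limit vanish. Its Hessian is positive semidefinite, so the corresponding rows of the Hessian vanish too, and the derivatives $\partial_i$ are constant. They are zero because the limit has an interior minimum. So the limit is a normalized convex function $f(\xi)$, which is integrable by Fatou's lemma. We extend $f$ to $\partial\Delta$ by its monotone limits along rays from $x_*$.

By convexity along lines, $\liminf\varphi_R\geq f$ at almost every boundary point. Fatou's lemma then gives
\begin{equation}\label{fatou}
\begin{gathered}
\beta\geq Z\int_{\partial\Delta}fe^{a\cdot\xi}d\sigma,\\
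\liminf\calb_R'(\varphi_R)\geq\sum_i\int_{\{y_i=0\}}f\nu=-\int fV\nu .
\end{gathered}
\end{equation}

\emph{Step 4: no loss of mass.}
Fix $L>0$. We claim that $\varphi_R\to f$ in $L^1(\Delta\times\{|y|\leq L\})$. By convexity in $\xi$, the part of this set within distance $\eps$ of $\{\xi\in\partial\Delta\}$ contributes $O(\eps)\calb_R(\varphi_R)$ to the integral of $\varphi_R$. By convexity in $y_i$, for $\eps<1$,
\[
\int_0^\eps\varphi_R\,dy_i\leq\eps\Bigl(\varphi_R|_{y_i=0}+\int_1^2\varphi_R\,dy_i\Bigr).
\]
So by~\eqref{norm}, the $\eps$-neighbourhood of the boundary of $\Delta\times\bbr^k_{\geq0}$ contributes $O(\eps)$, uniformly in $R$. The claim follows.

For large $L$ and $R$ we have $1+|y|\leq KV_R$ on $\{|y|>L\}$. From $\calp_R(\varphi_R)\to0$, the claim, and~\eqref{fatou}, we obtain
\begin{align*}
\limsup_{R\to\infty}\int_{\{|y|>L\}}\varphi_RV_R\,\nu_R&\leq\int fV\nu-\int_{\{|y|\leq L\}}fV\nu\\
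&=\int_{\{|y|>L\}}fV\nu .
\end{align*}
The right hand side tends to zero as $L\to\infty$. Hence $(1+|y|)\varphi_R\nu_R$ converges to $(1+|y|)f\nu$ in $L^1$.

\smallskip
\emph{Step 5: conclusion.}
We can now pass to the limit in~\eqref{split}. Since $\calp_R(\varphi_R)\geq0$,
\[
0\geq\beta+\int fE\,\nu=\Bigl(\beta-Z\int_{\partial\Delta}fe^{a\cdot\xi}d\sigma\Bigr)+Z\calf_a(f).
\]
Apply the stability of $a$ to the continuous functions $f(x_*+\vartheta(\xi-x_*))$, and let $\vartheta\uparrow1$. This gives $\calf_a(f)\geq\lambda\int_\Delta f\,d\xi$ for some $\lambda>0$. Together with~\eqref{fatou}, it forces $f=0$ and $\beta=0$. By Step 4 the third term of~\eqref{norm} then tends to zero. So does the second, because $\calp_R(\varphi_R)\to0$. This contradicts~\eqref{norm}.
\end{proof}

\subsection{Disconnected extremal cones}

\begin{proof}[Proof of Theorem~\textup{\ref{components}}]
We show by induction on $N\geq0$ that there are $r\geq1$, $p\in\bbq^{r+1}$ and rational numbers $0<\theta_0<\theta_1<\cdots<\theta_{2N}$ such that $\theta_jp$ is stable for even $j$ and unstable for odd $j$. For $N=0$, take $p=(0,0)$ and $\theta_0=1$.

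Given such data, choose $b$ by Proposition~\ref{unstable}, and put $p'=(p,-Rb)$ for a large integer $R>1/\theta_0$. By Proposition~\ref{adjoin}, each vector $\theta_jp'=(\theta_jp,-R\theta_jb)$ is stable or unstable according as $\theta_jp$ is. The vector $R^{-1}p'=(p/R,-b)$ is close to $(0,-b)$, and so it is unstable. Finally, once $R$ is fixed, $\theta p'$ is close to $0$, and so stable, for any sufficiently small rational $\theta\in(0,1/R)$. The numbers $\theta<1/R<\theta_0<\cdots<\theta_{2N}$ complete the inductive step.

Rescaling $p$ and the $\theta_j$, and adding a constant to the entries of $p$, we may assume that $p\in\bbz^{r+1}$ and that its least entry is $0$. For all large $d$, the manifold $M(d;p)$ is then Fano. By Lemma~\ref{largebase}, the class with $t=d/\theta_j$ contains an extremal metric if and only if $j$ is even. The rays of the K\"ahler cone form an interval with parameter $t$, and $\cale(M(d;p))$ is a union of rays. So the $N+1$ classes with even $j$ lie in distinct components of $\cale(M(d;p))$.
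\end{proof}

\end{document}
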